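# Conductance distribution near the Anderson transition: positivity, stability and exact tails in the Shapiro–Suslov scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a rigorous theory of the nonlinear equation proposed by Suslov for the conductance distribution $W(g)$ near the Anderson transition. The equation preserves a class of sums of independent gamma variables. As a consequence, its stationary solution is a positive, infinitely divisible, unimodal and analytic density throughout the phase diagram. This solution is unique and attracts every nontrivial initial distribution. All cumulants converge, with a common bound on the rate. Both tails are found up to a factor $1+o(1)$. Three earlier conclusions are corrected: high cumulants do not grow indefinitely with the system size, the family has no broad log-normal limit, and the mean conductance has an essential singularity on the curved part of the phase boundary.

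## 1. Introduction

The dimensionless conductance $g$ of a disordered sample of size $L$ fluctuates by an amount of order unity even in a good metal [1]. At the Anderson transition its mean is of the same order, so the scaling hypothesis [2] must be formulated for the whole distribution $W(g)$. In dimension $2+\epsilon$ the $\sigma$-model predicts that cumulants of order $n\gtrsim1/\epsilon$ grow with $L$ [3]. Simulations in three dimensions find a size-independent critical distribution with a rapidly decaying tail [4].

Shapiro [5] treated the problem by a Migdal–Kadanoff transformation. Suslov [6] modified this scheme and obtained, for $F(\tau)=\langle e^{-\tau g}\rangle$,

$$
\frac{\partial F}{\partial t}=\tau(\tau+\tau_0)F''-2\gamma\tau F'+pF\ln F,\qquad t=A\ln L, \tag{1}
$$

where $A,p,\tau_0>0$ and $\gamma\ge-1/2$. He later obtained the same equation in a magnetic field [7]. By asymptotic matching and numerical integration, he described in [6] a two-parameter family of stationary solutions, its boundary in the $(p,\gamma)$ plane, and the leading form of its tails. We know of no further analysis of (1).

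Two basic questions were left open. The first is whether the solutions are probability distributions at all. The last term of (1) comes from raising $F$ to a non-integer power, which does not preserve positivity in general. For example, if $F=(1+\varepsilon e^{-\tau})/(1+\varepsilon)$ with small $\varepsilon>0$, the right-hand side puts a negative weight at $g=3$, where $W$ has no mass. The second question is whether an arbitrary initial distribution approaches the stationary one, as universality requires.

We answer both questions for all admissible parameters. The same methods give the phase diagram, the tails and the limiting regimes. All results concern Eq. (1). Its applicability to a microscopic Hamiltonian remains the physical assumption of [6,7].

Positivity is proved by means of Thorin's generalized gamma convolutions [8]. Related evolutions of positive measures occur in high-temperature $\beta$-ensembles [9] and in recent work on powers of such variables [10]. The comparison arguments are of the kind used for the Fisher–KPP equation, where a threshold with an essential singularity is known for branching Brownian motion with absorption [11].

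## 2. The main equations and results

The parameter $\tau_0$ only fixes the unit of $g$, so we set $\tau_0=1$. Introduce

$$
c=1+2\gamma\ge0,\qquad a=\tau(1+\tau),\qquad \hat L=a\,\partial_\tau^2-2\gamma\tau\,\partial_\tau .
$$

For $\psi=-\ln F$, Eq. (1) becomes

$$
\partial_t\psi=\Phi_p[\psi]\equiv\hat L\psi-a\psi'^2+p\psi. \tag{2}
$$

By a *solution* we mean a function $\psi\ge0$ that is continuous for $t,\tau\ge0$, satisfies (2) classically for $t,\tau>0$, and vanishes at $\tau=0$. Its cumulants are $\kappa_n=(-1)^{n-1}\psi^{(n)}(0)$. We prove the following statements.

**(A) Phase diagram.** A nonzero stationary solution exists if and only if $p>p_c$, where

$$
p_c=\begin{cases}(1+2\gamma)^2/4,&-1/2\le\gamma\le1/2,\\ 2\gamma,&\gamma\ge1/2.\end{cases} \tag{3}
$$

It is unique, and we denote it by $\psi_p$. For $p\le p_c$ every solution tends to zero. For fixed $|\gamma|<1/2$ and $p\downarrow p_c$,

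$$
\ln\langle g\rangle=-\frac{\pi(1+2\gamma)}{2\sqrt{p-p_c}}+O\big(|\ln(p-p_c)|\big). \tag{4}
$$

**(B) Positivity.** The function $\psi_p$ has the form

$$
\psi(\tau)=\int_{[0,1]}\frac{\ln(1+\tau T)}{T}\,m(dT) \tag{5}
$$

with a finite positive measure $m$. It corresponds to a probability density $W(g)$ that is infinitely divisible, unimodal, and strictly positive and analytic for $g>0$. The cumulants satisfy

$$
\kappa_n=(n-1)!\int T^{n-1}m(dT)>0,\qquad \kappa_1\kappa_3>2\kappa_2^2, \tag{6}
$$

and the constant 2 is optimal over the family. The evolution (2) preserves the form (5).

**(C) Stability.** For $p>p_c$ there is $\delta>0$, with $p-c\le\delta\le p-p_c$, that has the following property. Any solution starting from a probability law on $[0,\infty)$ not concentrated at zero obeys

$$
\frac{\psi_p}{\alpha(t)+\beta(t)\psi_p}\le\psi(t,\tau)\le\frac{\psi_p}{1-e^{-\delta t}}, \tag{7}
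$$

where $\alpha=1+O(te^{-\delta t})$ and $\beta=O(e^{-pt})$ as $t\to\infty$. Every cumulant is finite for $t>0$ and differs from its stationary value by $O(te^{-\delta t})$.

**(D) Tails.** There are positive constants $C$ and $g_0$, depending on $p$ and $\gamma$, such that

$$
W(g)=C\,g^{-2-2\gamma}e^{-g}\left[1+O\!\left(\frac{\ln g}{g}\right)\right],\qquad g\to\infty, \tag{8}
$$

$$
W(g)=\frac{1+o(1)}{g}\sqrt{\frac{eY}{2\pi}}\,\exp\left\{-\frac{Y^2+(c-p)Y}{p}\right\},\qquad g\to0. \tag{9}
$$

Here $Y$ is the large root of

$$
2Y+(c-p)\ln Y=p\ln(g_0/g). \tag{10}
$$

**(E) Dielectric regime.** There is no sequence of stationary solutions along which $\ln g$, centered and divided by a width tending to infinity, becomes standard Gaussian. For $\gamma=-1/2$ and $p\to0$ the actual limit is

$$
{\rm Prob}\{\sqrt p\,\ln(1/g)>X\}\to\exp\left(-\frac{X^2}{4}-\frac{X}{\sqrt2}\right),\qquad X\ge0. \tag{11}
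$$

The boundary (3), uniqueness, the leading factor in (8), and the roughly log-normal form of the small-$g$ tail were obtained heuristically in [6].

## 3. An invariant class of distributions

### 3.1. Gamma convolutions

Let $\mathcal C$ be the cone of functions (5), with the integrand equal to $\tau$ at $T=0$. If $m$ has finitely many atoms, all at positive $T$, then $e^{-\psi}$ is a product of Laplace transforms of gamma laws. Passing to limits, $e^{-\psi}$ is the Laplace transform of a probability law for every $\psi\in\mathcal C$. These laws are generalized gamma convolutions. They are infinitely divisible and self-decomposable [8], and hence unimodal [12].

Let $E$ be the real vector space of functions holomorphic in $\mathbb C\setminus(-\infty,-1]$ and real on $(-1,\infty)$, with locally uniform convergence. The map $(p,\psi)\mapsto\Phi_p[\psi]$ is continuous from $\mathbb R\times E$ to $E$.

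The total mass of $m$ is $\kappa_1$. Therefore the subsets of $\mathcal C$ defined by $\kappa_1=R$ or by $\kappa_1\le R$ are convex and compact, being continuous images of weakly compact sets of measures.

### 3.2. The evolution points into the cone

**Lemma.** *Let $\ell$ be a continuous linear functional on $E$ that is nonnegative on $\mathcal C$. If $\psi\in\mathcal C$ and $\ell(\psi)=0$, then $\ell(\Phi_p[\psi])\ge0$ for every real $p$.*

*Proof.* We use the identity

$$
\frac1{T-S}\left[\frac{(1-T)\tau}{1+\tau T}-\frac{(1-S)\tau}{1+\tau S}\right]=-\frac{\tau(1+\tau)}{(1+\tau T)(1+\tau S)}. \tag{12}
$$

Put $f(T)=\ell(\ln(1+\tau T))$ and $q(T)=(1-T)f'(T)$. Both are smooth on $[0,1]$, with $f\ge0$ and $f(0)=0$. Since $\psi'=\int m(dT)/(1+\tau T)$, Eq. (12) and its limit $S\to T$ give

$$
\ell(\Phi_p[\psi])=\int\big[Tq'(T)-2\gamma f'(T)\big]m(dT)+\iint\frac{q(T)-q(S)}{T-S}\,m(dT)\,m(dS). \tag{13}
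$$

On the diagonal the quotient is understood as $q'(T)$.

The condition $\ell(\psi)=0$ means that $m$ is supported on the zeros of $f(T)/T$. There are two kinds of zeros.

- At a zero $T<1$, including $T=0$, we have $f'=0$ and $f''\ge0$. Thus $q=0$ and $q'=(1-T)f''\ge0$.
- At a zero $T=1$ we have $q=0$ and $q'=-f'\ge0$. The first integrand equals $(1+2\gamma)q'\ge0$.

So the first integral in (13) is nonnegative. In the second, the integrand vanishes off the diagonal and is nonnegative on it. ∎

The condition needed at $T=1$ is exactly the restriction $\gamma\ge-1/2$, which arises in [6] from the transfer matrix.

### 3.3. Stationary solutions with a given mean

We use the fixed-point theorem for weakly inward maps [13] in the following form.

*Let $\mathcal K$ be a nonempty compact convex set in a locally convex Hausdorff space, and let $\mathcal V$ be a continuous vector field on $\mathcal K$. Suppose that $\ell(\mathcal V(\psi))\ge0$ whenever a continuous linear functional $\ell$ attains its minimum over $\mathcal K$ at $\psi$. Then $\mathcal V$ has a zero in $\mathcal K$.*

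Fix $\kappa_1>0$ and take $\mathcal K=\{\psi\in\mathcal C:\psi'(0)=\kappa_1\}$. From (2),

$$
\Phi_p[\psi]'(0)=(p-2\gamma-\kappa_1)\kappa_1-\kappa_2. \tag{14}
$$

Define $\mathcal V(\psi)=\Phi_p[\psi]$, with $p$ depending on $\psi$ through

$$
p=2\gamma+\kappa_1+\kappa_2/\kappa_1, \tag{15}
$$

so that (14) vanishes.

Suppose $\ell$ is minimal on $\mathcal K$ at $\psi$. The functional $\tilde\ell(\varphi)=\ell(\varphi)-\ell(\psi)\varphi'(0)/\kappa_1$ is nonnegative on $\mathcal C$ and vanishes at $\psi$. The Lemma gives $\ell(\mathcal V(\psi))=\tilde\ell(\mathcal V(\psi))\ge0$.

Hence *for every $\kappa_1>0$ there is a stationary solution in $\mathcal C$ with mean $\kappa_1$, for some real $p$.* The values of $p$ that occur are found in Sec. 5.

### 3.4. Estimates for these solutions

The variable $\sigma=\int_0^\tau(1+u)^{2\gamma}du$ runs over $[0,\infty)$. In this variable the stationary equation is

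$$
F_{\sigma\sigma}=-p\,\frac{(1+\tau)^{-4\gamma}}{a}\,F\ln F. \tag{16}
$$

A positive, strictly decreasing function on a half-line cannot be concave. So the solutions just constructed have $p>0$.

Set $y=\tau\psi'$ and $Q=a\psi'^2=(1+1/\tau)y^2$. Concavity of $\psi$ gives $y\le\psi$. From (5),

$$
-\hat L\psi=\int\frac{\tau}{1+\tau T}\left[\frac{T+\tau T}{1+\tau T}+2\gamma\right]m(dT).
$$

The bracket lies between $-1$ and $c$. Since $Q=p\psi+\hat L\psi$, we obtain

$$
p\psi-cy\le Q\le p\psi+y\le(p+1)\psi. \tag{17}
$$

As $\tau\to\infty$ we have $\psi\to\infty$ and $y\le\sqrt Q=O(\sqrt\psi)$, so $Q/\psi\to p$. As $\tau\to0$, $Q/\psi\to\kappa_1$. Therefore

$$
\delta\equiv\inf_{\tau>0}\frac Q\psi>0,\qquad p-c\le\delta\le p. \tag{18}
$$

Integrating $\delta\le a\psi'^2/\psi\le p+1$ yields

$$
\delta\,{\rm Arsh}^2\sqrt\tau\le\psi\le(p+1)\,{\rm Arsh}^2\sqrt\tau. \tag{19}
$$

In particular, $m$ has no atom at zero. With $x=\ln\tau$, the limit $Q/\psi\to p$ gives

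$$
\psi\sim px^2/4,\qquad y\sim px/2,\qquad x\to\infty. \tag{20}
$$

## 4. Relaxation and uniqueness

### 4.1. Comparison of solutions

Call $\psi\ge0$ a subsolution if $\partial_t\psi\le\Phi_p[\psi]$, and a supersolution if the opposite inequality holds. Let $\psi_1$ be a subsolution, $\psi_2$ a supersolution, and $F_i=e^{-\psi_i}$. We claim that if $\limsup(F_2-F_1)\le0$ on the lines $t=0$ and $\tau=0$, then $\psi_1\le\psi_2$.

Suppose not. Then for small $\varepsilon>0$ the bounded function $F_2-F_1$ first touches $J=\varepsilon e^{(p+2)t}(1+\tau)$ from below at an interior point. The derivative of $F\ln F$ is at most 1 on $(0,1]$, and $\hat LJ\le J$. At that point

$$
(p+2)J\le\partial_t(F_2-F_1)\le\hat LJ+pJ\le(p+1)J,
$$

which is impossible.

### 4.2. Two-sided bounds

Let $\psi_p\in\mathcal C$ be any nonzero stationary solution, with $Q$ and $\delta$ as above. For a number $\lambda$,

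$$
\Phi_p[\lambda\psi_p]=-\lambda(\lambda-1)Q. \tag{21}
$$

The function $\lambda(t)=(1-e^{-\delta t})^{-1}$ obeys $\dot\lambda=-\delta\lambda(\lambda-1)$, so $\lambda(t)\psi_p$ is a supersolution. It tends to infinity as $t\to0$ for every $\tau>0$. Comparison gives the upper bound in (7), for all solutions and also for all continuous subsolutions vanishing at $\tau=0$.

For the lower bound, assume that for some $\varepsilon>0$

$$
\psi(0,\tau)\ge\varepsilon\min(\tau,1). \tag{22}
$$

This holds for every initial law not concentrated at zero, since $\psi(0,\tau)$ is then increasing and concave.

For a function $\chi(\psi_p)$, with primes denoting derivatives with respect to its argument,

$$
\Phi_p[\chi]=Q(\chi''+\chi'-\chi'^2)+p(\chi-\psi_p\chi').
$$

Take $\chi=\psi_p/Z$ with $Z=\alpha(t)+\beta(t)\psi_p$. Then

$$
Z^2(\Phi_p[\chi]-\partial_t\chi)=Q\left(\alpha-\frac{2\alpha\beta}{Z}-\frac{\alpha^2}{Z^2}\right)+\dot\alpha\psi_p+(\dot\beta+p\beta)\psi_p^2. \tag{23}
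$$

Choose

$$
\beta=\beta_0e^{-pt},\qquad \alpha=1+2\beta+2p\int_0^te^{-\delta(t-t')}\beta(t')\,dt'.
$$

Then $\alpha-1-2\beta\ge0$ and $\dot\alpha=-\delta(\alpha-1-2\beta)$. Since $Z\ge\alpha$, expression (23) is at least

$$
(Q-\delta\psi_p)(\alpha-1-2\beta)\ge0.
$$

Thus $\chi$ is a subsolution. At $t=0$ it does not exceed $\min(\kappa_1\tau,1)/\beta_0$, so it lies below the initial data when $\beta_0$ is large. This proves (7). The estimate of $\alpha$ follows from $\delta\le p$.

Appendix 1 deduces the convergence of all cumulants from (7). In terms of the system size, their deviations are $O(L^{-A\delta}\ln L)$.

Consequently, Eq. (1) does not reproduce the unlimited growth of high cumulants found in [3]. That growth was inferred in [6, Eq. (59)] from the perturbations $\tau^n$. These are eigenfunctions of $\tau^2\partial_\tau^2-2\gamma\tau\partial_\tau$, but not of the full linearization of (2). Within (1), any such growth is transient.

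### 4.3. Uniqueness

Consider any nonzero stationary solution with the same $p$, not assumed to lie in $\mathcal C$. By (16), $1-F$ is concave in $\sigma$. It is bounded, hence nondecreasing, and it vanishes at zero. Since $\psi\ge1-F$, condition (22) holds. Letting $t\to\infty$ in (7) gives $\psi=\psi_p$.

## 5. Phase diagram

Fix $\gamma$, and let $P$ be the set of $p$ for which $\mathcal C$ contains a nonzero stationary solution.

For $p_1<p_2$ in $P$, put $\lambda=1+(p_2-p_1)/(p_1+1)$. By (17) and (21), $\Phi_{p_2}[\lambda\psi_{p_1}]\ge0$. The upper bound in (7) then gives $\lambda\psi_{p_1}\le\psi_{p_2}$. So $\kappa_1$ increases strictly on $P$, and by Sec. 3.3 it takes every positive value.

The inverse function $p(\kappa_1)$ is continuous. Indeed, if the means converge to a positive limit, every limit point of the solutions is a stationary solution with that mean, and (15) passes to the limit. Also $p\ge2\gamma+\kappa_1$. Hence $P=(p_0,\infty)$ for some $p_0\ge0$, and $\kappa_1\to0$ as $p\downarrow p_0$.

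*Proof that $p_0\le p_c$.* By compactness, $\psi_p/\kappa_1$ has a limit point $v\in\mathcal C$ as $p\downarrow p_0$. It satisfies $\hat Lv+p_0v=0$ and $0<v\le\tau$ for $\tau>0$. Infinity is a regular singular point of this linear equation, with powers $\tau^\zeta$ given by

$$
\zeta^2-c\zeta+p_0=0.
$$

If $p_0>p_c$, the roots are either complex or both greater than 1. In the first case $v$ changes sign, and in the second it grows faster than $\tau$. Both are impossible.

*Proof that $p_0\ge p_c$.* This is clear for $c=0$. For $c>0$ we use the following observation. Let $\varphi$ and $h>0$ be smooth and vanish linearly at $\tau=0$. At a positive maximum of $w=\varphi/h$,

$$
\frac{\hat L\varphi}{\varphi}-\frac{\hat Lh}{h}=\frac{aw''+(2ah'/h-2\gamma\tau)w'}{w}\le0. \tag{24}
$$

This includes a maximum at $\tau=0$, where the middle expression equals $2w'/w$.

Take $h=\tau(1+\tau)^{-\eta}$ with $\eta=\max(0,1-c/2)$. For $c\ge2$ we have $\hat Lh/h=-2\gamma$. For $c<2$,

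$$
\frac{\hat Lh}{h}=-1+\left(1-\frac{c^2}{4}\right)\frac{\tau}{1+\tau}.
$$

In both cases $\hat Lh/h\le-p_c$. By (19), $\psi_p/h\to0$ at infinity, so this ratio has a maximum. There (24) gives $Q/\psi_p-p\le-p_c$. Hence $p\ge p_c+\delta$ for every $p\in P$.

We conclude that $P=(p_c,\infty)$ and $\delta\le p-p_c$.

If $p\le p_c$, any solution is a subsolution for every $p'>p_c$. Since $\psi_{p'}\le\kappa_1(p')\tau$, the upper bound in (7) gives

$$
\limsup_{t\to\infty}\ \sup_{\tau>0}\ \psi(t,\tau)/\tau\le\kappa_1(p').
$$

The right-hand side vanishes as $p'\downarrow p_c$. Thus every solution tends to zero, also on the boundary $p=p_c$, and no nonzero stationary solution exists. Formula (4) is derived in Appendix 2.

## 6. Universal tails

From now on $\psi=\psi_p$ and $\mu(dT)=m(dT)/T$.

### 6.1. Analyticity

In the sector $|\arg\tau|\le3\pi/4$,

$$
\ln|1+\tau T|\ge\ln(1+|\tau|T)-{\rm const}\,\frac{|\tau|T}{1+|\tau|T}.
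$$

Hence $|F(\tau)|\le\exp\{-\psi(|\tau|)+{\rm const}\;y(|\tau|)\}$. By (20), this decays faster than any power. So the law has a smooth density that vanishes with all its derivatives at $g=0$.

Moving the inversion contour to the rays $\arg\tau=\pm3\pi/4$ shows that $W$ is holomorphic for $|\arg g|<\pi/4$. In particular, no member of the family has the singularity at $g=1$ reported in [4].

### 6.2. Large conductance

The functions $\psi'$ and $\psi/\tau$ are the Laplace transforms of

$$
k(u)=\int e^{-u/T}\mu(dT)\qquad\text{and}\qquad\nu(u)=\int_u^\infty\frac{k(u')}{u'}\,du'.
$$

Since $T\le1$, the product $e^uk(u)$ is nonincreasing, which implies $\nu(u)\le k(u)/u$. Also $\int_0^\infty\nu\,du=\kappa_1$.

Invert the relation $-F'=F\psi'$, and the stationary equation divided by $\tau$. With $*$ denoting convolution, this gives

$$
gW=W*k,\qquad (g^2W)'+(g^2+2\gamma g)W=p\,W*\nu. \tag{25}
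$$

The second relation shows that $M(g)=g^{1+c}e^gW(g)$ is nondecreasing. A zero of $W$ at some $g>0$ would therefore force $W$ to vanish on an interval, contrary to analyticity. So $W>0$, and

$$
\frac{M'}{M}=\frac{p\,W*\nu}{g^2W}.
$$

Split the convolution at $u=g/2$. The part with $u>g/2$ is at most $(2/g)\,W*k=2W(g)$. For $u<g/2$, monotonicity of $M$ gives $W(g-u)\le2^{1+c}e^uW(g)$. For $g\ge2$ we also have

$$
\int_0^{g/2}e^u\nu(u)\,du\le e\kappa_1+e\,k(1)\ln g.
$$

Thus $0\le M'/M=O(g^{-2}\ln g)$. Integration proves (8), and shows that $W(g)\le Cg^{-2-2\gamma}e^{-g}$ for all $g>0$.

### 6.3. Small conductance

Put $s=\tau T/(1+\tau T)$, so that $\partial_xs=s(1-s)$. Then

$$
y=\int s\,d\mu,\qquad z\equiv y_x=\int s(1-s)\,d\mu.
$$

It follows that $|\partial_x^jz|\le C_jz\le C_jy$ for every $j$. The stationary equation reads

$$
p\psi=y^2+cy-z+e^{-x}(y^2+y-z). \tag{26}
$$

By (20), the last term and all its derivatives are exponentially small as $x\to\infty$. Up to such terms, differentiation gives

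$$
z=\frac{py+z_x}{2y+c}. \tag{27}
$$

Since $|z_x|\le z$, Eq. (27) shows that $z$ is bounded, and hence so are all its derivatives. Differentiating (27) $j\ge1$ times then gives

$$
\partial_x^jz=\frac{\partial_x^{j+1}z}{2y+c}+O(y^{-2}).
$$

Taking $j=2$ and then $j=1$, we find $z_{xx}=O(y^{-1})$ and $z_x=O(y^{-2})$. Therefore $dx/dy=1/z=2/p+c/(py)+O(y^{-3})$. With an integration constant $g_0$, and using (26),

$$
p(x+\ln g_0)=2y+c\ln y+O(y^{-2}),\qquad \psi=\frac{y^2+cy}{p}-\frac12+o(1). \tag{28}
$$

A formal expansion of this type appears in [6, Eq. (A.14)].

To invert the transform, choose $\tau$ so that $g=\psi'(\tau)=y/\tau$. Integration along the vertical line through $\tau$ gives exactly

$$
gW(g)=\frac{y\,e^{y-\psi}}{2\pi}\int_{-\infty}^{\infty}\exp\left\{-\int\big[\ln(1-i\xi s)+i\xi s\big]d\mu\right\}d\xi. \tag{29}
$$

Let $D=\int s^2d\mu=y-z\sim y$. The exponent equals $-D\xi^2/2+O(D|\xi|^3)$. The modulus of the integrand is at most $(1+\xi^2)^{-D/2}$, because $\ln(1+s^2\xi^2)\ge s^2\ln(1+\xi^2)$. After rescaling $\xi$ by $D^{-1/2}$, dominated convergence yields

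$$
gW(g)\sim\sqrt{y/2\pi}\;e^{y-\psi}.
$$

By (28), $y$ differs from the root $Y$ of (10) by $O(y^{-2})$. This changes the exponent by $o(1)$, and (9) follows.

With $\Lambda=\ln(1/g)$, the leading terms are

$$
\ln W=-\frac p4\Lambda^2+\frac{1+2\gamma-p}{2}\,\Lambda\ln\Lambda+O(\Lambda).
$$

So the tail differs from every log-normal law by more than a power of $g$, except on the line $p=1+2\gamma$.

## 7. Metallic and dielectric regimes

### 7.1. Cumulants and the metallic limit

Expanding (5) gives the formula for $\kappa_n$ in (6). The Cauchy–Schwarz inequality gives $\kappa_1\kappa_3\ge2\kappa_2^2$. Equality would require $m$ to be a single atom, which (20) excludes.

For $\gamma=-1/2$ and $p\to0$, Eq. (15) gives $\kappa_2/\kappa_1\to1$. Then $m/\kappa_1$ concentrates at $T=1$, so the constant 2 is optimal.

For fixed $\gamma$ and $p\to\infty$, Eqs. (18) and (19) give $\psi_p/p\to{\rm Arsh}^2\sqrt\tau$, which justifies the approximation in [6, Eq. (52)]. By compactness, $m/p\to dT/(2\sqrt{1-T})$. Since $\kappa_2\to\infty$ and $\kappa_n\le(n-1)!\,\kappa_2$ for $n\ge2$, the standardized conductance becomes Gaussian.

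In this limit $\mu$ becomes Dorokhov's bimodal density of transmission eigenvalues [14], and (5) becomes the known law of total transmission of classical waves [15]. Statement (B) shows that a representation by a positive density on $0<T\le1$ holds exactly over the whole phase diagram.

Inequality (6) does not depend on $p$, $\gamma$ or $\tau_0$, so it tests the scheme without fitting. For the usual two-terminal conductance of a metal, the term of order $1/\langle g\rangle$ in $\kappa_3$ vanishes in wires and is negative in quasi-two-dimensional samples [16]. Those distributions therefore lie outside the family. If (1) describes these geometries, the different definition of conductance adopted in [6] must matter already for the third cumulant.

### 7.2. Absence of a broad log-normal limit

Let $\mathcal E$ be a unit exponential variable independent of $g$. Then

$$
F(e^x)={\rm Prob}\{\ln(1/g)+\ln\mathcal E>x\}. \tag{30}
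$$

Suppose that, along a sequence $(p_j,\gamma_j)$, the variable $[\ln(1/g)-b_j]/\Delta_j$ becomes standard Gaussian, with $\Delta_j\to\infty$. By (30), $F_j(e^{b_j+\Delta_jX})$ tends to the Gaussian upper tail $N(X)$.

We first note that $b_j/\Delta_j\to+\infty$. Otherwise, along a subsequence, the probability of $g>e^{\Delta_j}$ would stay bounded away from zero, so $\kappa_1\to\infty$. Since $\kappa_2\le\kappa_1$, we would then have $g/\kappa_1\to1$ in probability, which contradicts the assumed limit.

The stationary equation can be written as

$$
F_{xx}-cF_x+pF\ln F=-\tau F'',\qquad 0\le\tau F''=e^{-x}\big\langle(\tau g)^2e^{-\tau g}\big\rangle\le e^{-x}.
$$

Change to the variable $X$ and divide by $\max(\Delta_j^{-2},\,c_j/\Delta_j,\,p_j)$. The right-hand side tends to zero locally uniformly. Passing to a subsequential limit in the sense of distributions gives

$$
A_2N''-A_1N'+A_0N\ln N=0,\qquad \max_iA_i=1.
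$$

We have $N''=-XN'$, and $N\ln N=o(|N'|)$ as $X\to-\infty$. This forces $A_2=A_1=0$, and then $A_0=0$, a contradiction.

### 7.3. The limit for $\gamma=-1/2$

Here $\sigma=\ln(1+\tau)$, and (16) reads $F_{\sigma\sigma}=-pF\ln F/(1-e^{-\sigma})$. Multiply by $F_\sigma$ and integrate to infinity, where $F$ and $F_\sigma$ vanish. This gives

$$
\psi_\sigma^2=p\,\vartheta\,(\psi+\tfrac12),\qquad 1\le\vartheta\le(1-e^{-\sigma})^{-1}.
$$

With $r=\int_0^\sigma\sqrt\vartheta\,d\sigma'$, a second integration yields

$$
\psi=\frac p4r^2+\sqrt{\frac p2}\;r,\qquad \ln(1+\tau)\le r\le2\,{\rm Arsh}\sqrt\tau. \tag{31}
$$

Set $\tau=e^{X/\sqrt p}$ and let $p\to0$. Then $\sqrt p\,r\to\max(X,0)$, and (30) gives (11).

The approximate transform in [6, Eq. (75)] agrees with (31). The corresponding law of $\ln(1/g)$ is a truncated Rayleigh law, which remains one-sided in the limit.

## 8. Conclusion

For every $p>p_c$, Eq. (1) defines exactly one stationary conductance distribution. It is a gamma convolution, it attracts all nontrivial initial distributions, and its tails are given by (8) and (9). At fixed parameters the scheme is therefore universal for the whole distribution and for each cumulant. The results apply unchanged to the equation obtained in a magnetic field [7].

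The analysis also shows the limits of the scheme. It cannot produce indefinitely growing cumulants, a broad log-normal law, or a ratio $\kappa_1\kappa_3/\kappa_2^2\le2$. A theory with any of these features must go beyond Eq. (1) with constant coefficients.

## Appendix 1. Time-dependent solutions

*Preservation of the form (5).* Let $\psi_0\in\mathcal C$. This includes a non-fluctuating initial conductance, for which $\psi_0$ is linear in $\tau$. Choose $R\ge\max(\psi_0'(0),p+1)$ and set $\mathcal K=\{\psi\in\mathcal C:\kappa_1\le R\}$.

Suppose $\ell$ is minimal on $\mathcal K$ at $\psi$. Put $b=\ell(\psi)/R\le0$ and $\tilde\ell(\varphi)=\ell(\varphi)-b\varphi'(0)$. Then $\tilde\ell\ge0$ on the section $\kappa_1=R$, and hence on $\mathcal C$.

The value $\tilde\ell(\psi)=b(R-\kappa_1)$ is also nonpositive, so it vanishes. Thus either $b=0$, or $\kappa_1=R$ and (14) is nonpositive. In both cases the Lemma gives $\ell(\Phi_p[\psi])\ge0$.

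The theorem of Sec. 3.3 therefore applies to $\mathcal V(\psi)=\psi_j-\psi+\varepsilon\Phi_p[\psi]$, for any $\psi_j\in\mathcal K$ and $\varepsilon>0$. It produces a sequence in $\mathcal K$ with

$$
\psi_{j+1}=\psi_j+\varepsilon\Phi_p[\psi_{j+1}].
$$

Since $\Phi_p$ is bounded on the compact set $\mathcal K$, the piecewise linear interpolations in $t=j\varepsilon$ are equicontinuous. By the Arzelà–Ascoli theorem, a subsequence converges as $\varepsilon\to0$ to a solution of (2) that stays in $\mathcal K$. By Sec. 4.1 it is the only solution with this initial value.

*Convergence of cumulants.* Now take any solution covered by (7). Write $1-F=\tau G$ and $\tau=|\mathbf r|^2/4$ with $\mathbf r\in\mathbb R^4$. Then $\tau G''+2G'=\nabla^2G$, and for $\mathbf r\ne0$ Eq. (1) becomes

$$
\partial_tG=(1+\tau)\nabla^2G-\gamma\,\mathbf r\cdot\nabla G-2\gamma G+pG\,\Theta(\tau G). \tag{A.1}
$$

Here $\Theta(U)=-(1-U)\ln(1-U)/U$ is analytic for $U<1$.

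For $t\ge t_0>0$ and $\tau\le1$, the upper bound in (7) shows that $G$ is bounded and that $\tau G$ stays away from 1. Cutting off a test function at $|\mathbf r|\sim\varepsilon$ produces an error $O(\varepsilon^{-2}\varepsilon^4)$. So (A.1) holds in the sense of distributions across $\mathbf r=0$.

The equation is uniformly parabolic in this region. Interior $L^q$ and Schauder estimates [17] bound every derivative of $G$ near $\mathbf r=0$, uniformly for $t\ge2t_0$. The derivatives of $G$ in $\tau$ at zero are fixed multiples of $(\nabla^2)^nG$ at the origin, so all moments are finite.

Let $G_p$ correspond to $\psi_p$. The difference $G-G_p$ satisfies a homogeneous linear parabolic equation whose coefficients have uniformly bounded derivatives. By (7) it is $O(te^{-\delta t})$ for $\tau\le1$. The same interior estimates give this bound for each of its derivatives at the origin. This proves the last assertion of (C).

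## Appendix 2. Vicinity of the phase boundary

Let $0<c<2$, $\eta=1-c/2$ and $\omega=\sqrt{p-p_c}\to0$. The solution of $\hat Lv+pv=0$ with $v(0)=0$, $v'(0)=1$ is

$$
v_\omega=\tau\,{}_2F_1(\eta+i\omega,\eta-i\omega;2;-\tau).
$$

For $\tau>1$ the hypergeometric connection formula gives $v_\omega=\omega^{-1}\tau^{c/2}\,{\rm Im}(H\tau^{i\omega})$, where

$$
H=\frac{\Gamma(1+2i\omega)\;{}_2F_1(\eta-i\omega,\eta-1-i\omega;1-2i\omega;-1/\tau)}{\Gamma(\eta+i\omega)\,\Gamma(2-\eta+i\omega)}.
$$

For $\tau$ above a fixed large value, $|H|$ is bounded above and below by positive constants, and $\arg H=O(\omega)$. Below that value, $v_\omega/\tau$ tends uniformly to ${}_2F_1(\eta,\eta;2;-\tau)$, which is positive by Euler's integral.

Let $\tau_\omega$ be the first positive zero of $v_\omega$, and $V_\omega$ the maximum of $v_\omega$ on $[0,\tau_\omega]$. It follows that

$$
\ln\tau_\omega=\frac\pi\omega+O(1),\qquad \ln V_\omega=\frac{\pi c}{2\omega}+O(1). \tag{A.2}
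$$

*Upper bound.* On $(0,\tau_\omega)$ the stationary equation gives

$$
\big[(1+\tau)^{-2\gamma}(\psi'v_\omega-\psi v_\omega')\big]'=(1+\tau)^{-2\gamma}v_\omega\psi'^2\ge0.
$$

So $\psi/v_\omega$ is nondecreasing, and $\psi\ge\kappa_1v_\omega$. By (19) and (A.2), $\kappa_1V_\omega=O(\omega^{-2})$.

*Lower bound.* Put $p'=p-\omega^3$ and $\omega'=\sqrt{p'-p_c}$, so that $1/\omega'=1/\omega+O(1)$. The function $U=1-F$ satisfies

$$
\hat LU=p(1-U)\ln(1-U)\le-pU(1-U).
$$

At the maximum of $v_{\omega'}/U$ on $[0,\tau_{\omega'}]$, inequality (24) gives $-p'\le-p(1-U)$. Hence $U\ge\omega^3/p$ at that point. The same ratio equals $1/\kappa_1$ at $\tau=0$, so $\kappa_1\ge\omega^3/(pV_{\omega'})$.

Together with (A.2), the two bounds prove (4). The matching argument of [6, Sec. 6.5] would give a square-root law instead. It does not take into account that the matching point $\tau_\omega$ moves to infinity exponentially in $1/\omega$.
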